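# Stationary and jointly stationary measures for finite and zero temperature directed polymers on planar networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct directed polymers with explicit stationary measures on an infinite class of planar lattices, with arbitrarily many parameters. The Inverse-Beta, Beta and Bernoulli-Geometric polymers are the simplest members. For every model we obtain a family of stationary product measures, their time reversal, and a jointly stationary coupling of any finite number of them. On periodic lattices we compute the free energy and prove that ratios of point to point partition sums converge almost surely, with this coupling as their joint law over different directions. In particular, we determine the joint law of the Busemann functions of the Inverse-Beta and Bernoulli-Geometric polymers. On one edge of the Inverse-Beta polymer, the dependence on the direction is described by a Dirichlet process.

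## 1. Introduction

An explicit stationary measure gives access to the free energy and the local structure of a directed polymer. Such measures are known for four basic models at finite temperature: the Log-Gamma [2], Strict-Weak [3], Beta [4, 6] and Inverse-Beta (IB) [5] polymers. Thiery [1] found the stationary measures of the IB polymer and of a zero temperature counterpart, the Bernoulli-Geometric (BG) polymer.

Chaumont and Noack [7] then showed that these four models are the only ones on the square lattice with stationary product measures, assuming regularity and a functional relation between the two weights entering a site. They also obtained the fluctuation exponents [8]. Croydon and Sasada [9] gave a common treatment of the four models and their zero temperature limits. Inhomogeneous versions exist [10], as do the hybrid polymers of Duits and Van Peski [11], who observe that the basic list has not grown since 2015.

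A finer question is the *joint* law of the stationary states reached from different directions in the same environment, known as the Busemann process. It has been found for exponential last passage percolation [12, 14], for the Log-Gamma polymer [13], and for certain first passage models [15]. We know of no such description for the IB or BG polymer.

We extend the results of [1] in two ways.

1. **The lattice.** We construct a polymer with stationary product measures on the planar network associated with a double wiring diagram. The square lattice corresponds to three families of wires, and we allow any finite number.
2. **The joint law.** On all these networks we obtain jointly stationary measures, given on any finite window by finitely many independent variables. On periodic networks we identify them with the law of the Busemann process.

Both temperatures are handled by the same proofs. The free energy formulas and convergence conjectures of [1] follow as special cases. We claim no novelty for these one-direction statements on the square lattice, which are accessible by the methods of [2, 8, 18].

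Several ideas are borrowed. Induction over local moves comes from [2, 1]. The factorization of a move into a bijection and its inverse comes from [9], and our map $\Phi$ is a version of the beta bijections used there. Intertwining through dual weights originates in [16, 12]. Direction parameters are used as additional inhomogeneities in [17, 14], and a Beta variable exchanges two parameters in [21]. Our convergence proof adapts the comparison argument of [18]. Double wiring diagrams come from total positivity [19], and our stationary solutions are random analogues of discrete exponential functions [20].

## 2. Recall: the Inverse-Beta and Bernoulli-Geometric polymers

For $\theta>0$ we use the following notation.

| | $x\oplus y$ | $G_\theta$ | $\psi(\theta)=\mathbb E\log G_\theta$ |
|---|---|---|---|
| Finite temperature | $x+y$ | Gamma variable of shape $\theta$ | digamma function |
| Zero temperature | $\max(x,y)$ | $e^{-K}$, with $K$ geometric: $\mathbb P(K\ge n)=e^{-\theta n}$, $n=0,1,\dots$ | $-1/(e^\theta-1)$ |

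At zero temperature $-\log Z$ is the optimal energy. Different symbols $G$ in one formula denote independent variables. In both cases,

$$
G_{\theta_1}\oplus\dots\oplus G_{\theta_n}\sim G_{\theta_1+\dots+\theta_n},\quad\text{independently of the ratios }(G_{\theta_i}/G_{\theta_j})_{i,j}. \tag{2.1}
$$

This is classical for Gamma variables. For geometric variables, write $K_i=m+k_i$ with $\min_i k_i=0$. The joint probability then factorizes in $m$ and $(k_i)$.

The two models of [1] are given by

$$
Z_x=W_xZ_{x-e_1}\oplus(1\oplus W_x)Z_{x-e_2},\qquad W_x\sim G_\beta/G_\gamma\ \text{ i.i.d.} \tag{2.2}
$$

For $0<\lambda<\gamma$, Thiery constructs a solution whose ratios $U_x=Z_x/Z_{x-e_1}$ and $V_x=Z_x/Z_{x-e_2}$ are independent along down-right paths, with

$$
U\sim G_{\beta+\lambda}/G_{\gamma-\lambda},\qquad V\sim 1\oplus G_\beta/G_\lambda . \tag{2.3}
$$

His zero temperature parameters are $(q,q',q_b)=(e^{-\gamma},e^{-\beta},e^{-\lambda})$.

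## 3. Overview: definitions, main results and outline

### 3.1 Definitions of the models

**Random lengths.** Given a finite set of real numbers, attach an independent $G_\theta$ to each gap of length $\theta$ between consecutive points. Let $D(p,q)=D(q,p)$ be the $\oplus$-sum of the variables between $p$ and $q$. By (2.1), adding points to the set does not change the joint law of these lengths. For distinct $p,q,r$, put

$$
\nu(p,q,r)=\text{law of }\left(\frac{D(p,q)}{D(p,r)},\ \frac{D(q,r)}{D(p,r)}\right).
$$

**Labels.** Fix a nonempty open interval $\Lambda\subsetneq\mathbb R$, in which the stationarity parameters will lie. A *label* is a real number outside $\Lambda$. Labels are ordered by

$$
p\prec q\iff \frac1{\lambda-p}>\frac1{\lambda-q}\qquad(\lambda\in\Lambda).
$$

This order runs from the left end of $\Lambda$ down to $-\infty$, then from $+\infty$ down to the right end of $\Lambda$. Fix finite sets of labels $A,B$ with $a\prec b$ for all $a\in A$ and $b\in B$.

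Bond $i\in\mathbb Z$ joins sites $i-1$ and $i$. A *front* assigns a pair $(a_i,b_i)\in A\times B$ to each bond.

**Definition 3.1 (Gates).** A gate at site $i$ modifies a front and a sequence $(Z_j)$ as follows.

- An *$a$-gate* is allowed if $a_i\prec a_{i+1}$. It draws $(u,v)\sim\nu(a_i,a_{i+1},b_i)$, replaces $Z_i$ by $uZ_{i-1}\oplus vZ_i$, and exchanges $a_i$ with $a_{i+1}$.
- A *$b$-gate* is allowed if $b_i\prec b_{i+1}$. It draws $(u,v)\sim\nu(a_{i+1},b_i,b_{i+1})$, replaces $Z_i$ by $uZ_i\oplus vZ_{i+1}$, and exchanges $b_i$ with $b_{i+1}$.

**Definition 3.2 (Network polymer).** A *layer* is a set of allowed gates of one type at pairwise non-adjacent sites. A *network* is a deterministic sequence of fronts indexed by $t\in\mathbb Z$, each obtained from the previous one by a layer. Different gates have independent weights.

The point to point partition sum $Z(s,j;t,i)$ is the value at site $i$ and time $t$, starting from the indicator of site $j$ at time $s$.

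Thus $Z(s,j;t,i)$ is a $\oplus$-sum over directed paths of products of positive weights. A path can always stay at its site. It can step right through an $a$-gate and left through a $b$-gate. The trajectories of the labels, called *wires*, form a double wiring diagram.

### 3.2 Stationarity and reversibility properties

Stationarity always refers to positive sequences up to a multiplicative constant, that is, to their ratios.

**Proposition 3.1 (Stationarity and reversibility).** *Let $\lambda\in\Lambda$. Suppose that the ratios $R_i=Z_i/Z_{i-1}$ are independent, with*

$$
R_i\sim D(\lambda,a_i)/D(\lambda,b_i). \tag{3.1}
$$

*Then the same holds, with the new labels, after any layer.*

*Let $R_t(i)$, $t\in\mathbb Z$, be the resulting process on a network. Then $R_{-t}(1-i)$ has the law of the corresponding process on the network rotated by $180^\circ$.*

**Definition 3.3 (Joint measure).** Let $\lambda_1<\dots<\lambda_k$ lie in $\Lambda$, and let $\mathbf a=(a_i)_{i\ge1}$, $\mathbf b=(b_i)_{i\ge1}$ be the labels of a half-line. We define a law $\mathbf P^{\lambda_1,\dots,\lambda_k}_{\mathbf a,\mathbf b}$ on sequences $(Z^1_i,\dots,Z^k_i)_{i\ge0}$ with $Z^m_0=1$, by recursion on $k$.

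1. Draw independent pairs $(R_i,Q_i)\sim\nu(\lambda_1,a_i,b_i)$ and set $Z^1_i=R_iZ^1_{i-1}$.
2. If $k\ge2$, independently draw $(Y^2,\dots,Y^k)\sim\mathbf P^{\lambda_2,\dots,\lambda_k}_{\hat{\mathbf a},\mathbf b}$, where $\hat{\mathbf a}=(\lambda_1,a_1,a_2,\dots)$, and set

$$
Z^m_i=R_iZ^m_{i-1}\oplus Q_iY^m_i\qquad(2\le m\le k,\ i\ge1). \tag{3.2}
$$

In step 2 the interval is $\Lambda\cap(\lambda_1,\infty)$, for which $\lambda_1$ is a label preceding all others. The values on $\{0,\dots,n\}$ depend only on the first $n$ pairs of labels and on $kn$ independent pairs of weights.

**Proposition 3.2 (Joint stationarity).** *For each front, these half-line laws are the marginals of a single law $\mathbf P^{\lambda_1,\dots,\lambda_k}$ on $k$ two-sided sequences. A layer applied to all $k$ sequences with the same weights maps this law to that of the new front. On any one bond,*

$$
\left(\frac{Z^m_i}{Z^m_{i-1}}\right)_{1\le m\le k}\sim\left(\frac{D(\lambda_m,a_i)}{D(\lambda_m,b_i)}\right)_{1\le m\le k}, \tag{3.3}
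$$

*with the same random lengths $D$ for all $m$.*

### 3.3 Quenched free energy

Suppose now that the fronts are periodic in space and in time, and that every label of $A\cup B$ occurs. The wires labelled $\alpha$ then have a density $\rho_\alpha>0$ and a mean velocity $c_\alpha$ (see Section 5.1). Let $c_+$ be the velocity of the first label of $A$, and $c_-$ that of the last label of $B$. We call the network *periodic* if, in addition, $c_-<c_+$.

Put $\epsilon_\alpha=1$ on $A$ and $\epsilon_\alpha=-1$ on $B$, and define

$$
F_\lambda(t,i)=\sum_{\alpha\in A\cup B}\epsilon_\alpha\,\rho_\alpha\,(i-c_\alpha t)\,\psi(|\lambda-\alpha|). \tag{3.4}
$$

Let $\xi(\lambda)$ be the solution $x$ of the linear equation $\partial_\lambda F_\lambda(1,x)=0$.

**Proposition 3.3 (Free energy).** *On a periodic network, $\xi:\Lambda\to(c_-,c_+)$ is well defined, continuous and strictly decreasing. It is onto if both endpoints of $\Lambda$ belong to $A\cup B$.*

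*Let $x=\xi(\lambda)$ and $f(x)=F_\lambda(1,x)$. Then $f(x)=\min_{\mu\in\Lambda}F_\mu(1,x)$. For every $\varepsilon>0$ there are $\delta,c>0$ such that, for large $N$ and $|(i-j)/N-x|\le\delta$,*

$$
\mathbb P\Big(\big|\log Z(t-N,j;t,i)-Nf(x)\big|>\varepsilon N\Big)\le e^{-cN}.
$$

In the sign convention of [1], the free energy is $-f$.

### 3.4 Convergence to the stationary state

**Proposition 3.4 (Busemann process).** *On a periodic network, let $(s_n,j_n)$ be deterministic, with $s_n\to-\infty$ and $j_n/s_n\to\xi(\lambda)$. Almost surely the limits*

$$
Z^\lambda_t(i)=\lim_{n\to\infty}\frac{Z(s_n,j_n;t,i)}{Z(s_n,j_n;0,0)}
$$

*exist, and different sequences give almost surely the same limits. For $\lambda_1<\dots<\lambda_k$, the sequences $(Z_t^{\lambda_1},\dots,Z_t^{\lambda_k})$ have the law $\mathbf P^{\lambda_1,\dots,\lambda_k}$ of the front at time $t$. They are independent of the later weights.*

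Since the limits obey the polymer recursion, this determines all their finite-dimensional laws in space, time and direction.

For the model (2.2), associate with a direction $(d_1,d_2)\in(0,\infty)^2$ the minimizer $\lambda\in(0,\gamma)$ of

$$
d_1[\psi(\beta+\lambda)-\psi(\gamma-\lambda)]+d_2[\psi(\beta+\lambda)-\psi(\lambda)]. \tag{3.5}
$$

Let $U^\lambda_x,V^\lambda_x$ be the limiting ratios as the starting point recedes in direction $-(d_1,d_2)$.

**Corollary 3.5 (IB and BG polymers).** *Along a horizontal line, the joint law of $(U^{\lambda_1},\dots,U^{\lambda_k})$ is that of the ratios in Definition 3.3 with $(a_i,b_i)=(-\beta,\gamma)$. At one site, in the sense of finite-dimensional laws in $\lambda$,*

$$
\big(W_x,\,U_x^\lambda,\,V_x^\lambda\big)_\lambda\sim\left(\frac{D(-\beta,0)}{D(0,\gamma)},\ \frac{D(-\beta,\lambda)}{D(\lambda,\gamma)},\ \frac{D(-\beta,\lambda)}{D(0,\lambda)}\right)_\lambda . \tag{3.6}
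$$

At finite temperature, $U_x^\lambda/(1+U_x^\lambda)$ therefore has the finite-dimensional laws of the distribution function of a Dirichlet process with Lebesgue parameter measure on $[-\beta,\gamma]$.

### 3.5 Outline

Section 4 proves Propositions 3.1 and 3.2, using a local map whose properties are checked in Appendix A. Section 5 proves Propositions 3.3 and 3.4. Section 6 derives Corollary 3.5 and gives examples beyond the square lattice.

## 4. Stationary measures

### 4.1 The local map

Define $\Phi\big((R,Q),(u,v)\big)=\big((R^*,Q^*),(R^\circ,Q^\circ)\big)$ by

$$
R^*=u\oplus vR,\qquad Q^*=vQ,\qquad R^\circ=R/R^*,\qquad Q^\circ=uQ/R^*. \tag{4.1}
$$

**Lemma 4.1.** *The map $\Phi$ is a bijection of $(0,\infty)^4$ with the following properties.*

*(i) If $\lambda\in\Lambda$ and $p\prec q\prec r$, it sends $\nu(\lambda,p,r)\otimes\nu(p,q,r)$ to $\nu(\lambda,q,r)\otimes\nu(\lambda,p,q)$.*

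*(ii) If $z_1=Rz_0\oplus Qy$ and $z=uz_0\oplus vz_1$, then $z=R^*z_0\oplus Q^*y$ and $z_1=R^\circ z\oplus Q^\circ y$.*

*(iii) If $z=R^\circ z_0\oplus Q^\circ y_0$ and $z_1=R^*z\oplus Q^*y_1$, then $z_1=Rz_0\oplus Q(uy_0\oplus vy_1)$.*

Place independent pairs $X_j=(R_j,Q_j)\sim\nu(\lambda,a_j,b_j)$ on the bonds. For a gate at $i$ with weights $w=(u,v)$, define new pairs $X'_i,X'_{i+1}$ and *dual weights* $\hat w=(\hat u,\hat v)$ by

$$
\begin{aligned}
a\text{-gate:}&\quad (X_i',X^\circ)=\Phi(X_i,w), &&(X'_{i+1},\hat w)=\Phi^{-1}(X_{i+1},X^\circ),\\
b\text{-gate:}&\quad (X^*,X'_{i+1})=\Phi(X_{i+1},w), &&(X'_i,\hat w)=\Phi^{-1}(X^*,X_i).
\end{aligned} \tag{4.2}
$$

The other pairs are unchanged. Primes will denote quantities after the gate.

**Lemma 4.2 (Dual gate).**

*(i) The pairs $X'_j$ and $\hat w$ are all independent, and $X_j'\sim\nu(\lambda,a'_j,b'_j)$. The law of $\hat w$ is $\nu(a_i,a_{i+1},b_{i+1})$ for an $a$-gate and $\nu(a_i,b_i,b_{i+1})$ for a $b$-gate.*

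*(ii) Suppose that nonnegative sequences satisfy $Z_j=R_jZ_{j-1}\oplus Q_jY_j$ on every bond. Then $Z'_j=R'_jZ'_{j-1}\oplus Q'_jY'_j$ on every bond. Here $Y'$ is obtained from $Y$ by writing $\hat uY_i\oplus\hat vY_{i+1}$ at site $i+1$ for an $a$-gate, and at site $i$ for a $b$-gate.*

*Proof.* For (i), apply Lemma 4.1(i) to the two steps of (4.2). For an $a$-gate the triples $(p,q,r)$ are $(a_i,a_{i+1},b_i)$ and then $(a_i,a_{i+1},b_{i+1})$. For a $b$-gate they are $(a_{i+1},b_i,b_{i+1})$ and then $(a_i,b_i,b_{i+1})$.

For (ii) and an $a$-gate, Lemma 4.1(ii) gives

$$
Z'_i=R'_iZ_{i-1}\oplus Q'_iY_i,\qquad Z_i=R^\circ Z'_i\oplus Q^\circ Y_i .
$$

The first identity is the claim on bond $i$. Combining the second with the old relation on bond $i+1$, Lemma 4.1(iii) gives the claim on bond $i+1$.

For a $b$-gate, Lemma 4.1(ii) gives

$$
Z'_i=R^*Z_i\oplus Q^*Y_{i+1},\qquad Z_{i+1}=R'_{i+1}Z'_i\oplus Q'_{i+1}Y_{i+1}.
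$$

The second identity is the claim on bond $i+1$. Combining the first with the old relation on bond $i$, Lemma 4.1(iii) gives the claim on bond $i$. ∎

### 4.2 One parameter: proof of Proposition 3.1

Take $Y=0$ in Lemma 4.2. Then $R_j$ and $R'_j$ are the old and new ratios of $Z$. The gates of a layer involve disjoint pairs of bonds, so stationarity follows. Kolmogorov's extension theorem gives the process for all $t\in\mathbb Z$.

For time reversal, apply the first identity of (4.1) to the second step of (4.2). It becomes

$$
\frac1{Z_i}=\frac{\hat u}{Z_{i+1}}\oplus\frac{\hat v}{Z'_i}\quad(a\text{-gate}),\qquad
\frac1{Z_i}=\frac{\hat u}{Z'_i}\oplus\frac{\hat v}{Z_{i-1}}\quad(b\text{-gate}).
$$

The rotation sends site $j$ to $-j$ and bond $j$ to $1-j$, and reverses time. The displayed identities are then gates of the same type at site $-i$, acting on $1/Z$. By Lemma 4.2(i), their weights have the laws required by Definition 3.1 and are independent of the new ratios. Hence the reversed Markov chain has the transitions of the rotated network. ∎

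### 4.3 Several parameters: proof of Proposition 3.2

We use induction on $k$, simultaneously over all intervals and labels. For $k=1$ each claim is immediate from the definition and Proposition 3.1.

**Invariance on the half-line.** Apply a gate at a site $i\ge1$. Use Lemma 4.2 with $\lambda=\lambda_1$ for each pair $(Z^m,Y^m)$, taking $Y^1=0$. The new sequences satisfy the same recursions, with $X'$ and $Y'$ in place of $X$ and $Y$.

Since $\hat a_{j+1}=a_j$, the map $Y\mapsto Y'$ is an allowed gate for the labels $(\hat{\mathbf a},\mathbf b)$:

- An $a$-gate at $i$ gives an $a$-gate at $i+1$, with weight law $\nu(\hat a_{i+1},\hat a_{i+2},b_{i+1})$.
- A $b$-gate at $i$ gives a $b$-gate at $i$, with weight law $\nu(\hat a_{i+1},b_i,b_{i+1})$.

The weights $\hat w$ are the same for all $m$. They and $X'$ are functions of $(X,w)$, so $X'$, $\hat w$ and $Y$ are independent. By induction, $Y'$ has the $(k-1)$-parameter law for its new labels, and it is independent of $X'$. This is Definition 3.3 for the new front.

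**Removing site 0.** Since $Z^m_0=Y^m_0$, for $m\ge2$ we have

$$
Z^m_1=R_1Y^m_0\oplus Q_1Y^m_1 .
$$

This is an $a$-gate at site 1 acting on $Y$. Indeed $\hat a_1=\lambda_1\prec a_1=\hat a_2$, and $(R_1,Q_1)\sim\nu(\lambda_1,a_1,b_1)$.

By invariance, $(Y_0,Z_1,Y_2,\dots)$ has the $(k-1)$-parameter law with $a$-labels $(a_1,\lambda_1,a_2,\dots)$. By induction we may remove its first site. Thus $(Z_1,Y_2,Y_3,\dots)$ has, up to normalization, the law with labels $(\lambda_1,a_2,a_3,\dots)$ and $(b_2,b_3,\dots)$. It is independent of $(X_j)_{j\ge2}$. The recursions for $i\ge2$ are therefore Definition 3.3 on the half-line starting at site 1.

The half-line laws are consequently consistent and define a law on $\mathbb Z$. Its restriction to a window depends only on the labels in that window. Only finitely many gates of a layer affect a given window, so this law is preserved by layers.

**One bond.** By consistency, take $i=1$ and write $(a,b)=(a_1,b_1)$. By induction,

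$$
(Y^m_1)_{m\ge2}\sim\big(D(\lambda_m,\lambda_1)/D(\lambda_m,b)\big)_{m\ge2}.
$$

On the circle $\mathbb R\cup\{\infty\}$, the points $\lambda_1,b$ separate $a$ from $\lambda_2,\dots,\lambda_k$. By Lemma A.1(i), this vector and the independent pair $(R_1,Q_1)$ can be realized with the same $D$. Lemma A.1(ii) then gives

$$
Z_1^m=\frac{D(\lambda_1,a)D(\lambda_m,b)\oplus D(a,b)D(\lambda_m,\lambda_1)}{D(\lambda_1,b)D(\lambda_m,b)}=\frac{D(\lambda_m,a)}{D(\lambda_m,b)}.
$$

Together with $Z^1_1=R_1$, this is (3.3). ∎

### 4.4 The marginals

We will also need to know that each component of the joint measure has the product law (3.1).

**Lemma 4.3.** *Under $\mathbf P^{\lambda_1,\dots,\lambda_k}$, the sequence $Z^m$ has law $\mathbf P^{\lambda_m}$.*

*Proof.* The case $m=1$ holds by definition. For $m\ge2$, induction on $k$ shows that $Y^m$ has law $\mathbf P^{\lambda_m}_{\hat{\mathbf a},\mathbf b}$. The steps $i=1,\dots,n$ of (3.2) are successive $a$-gates that move the label $\lambda_1$ past $a_1,\dots,a_n$. They replace $Y^m_1,\dots,Y^m_n$ by $Z^m_1,\dots,Z^m_n$. Afterwards bond $i\le n$ carries $(a_i,b_i)$, and Proposition 3.1 gives the claim. ∎

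## 5. Quenched free energy and convergence to the stationary state

Throughout this section the network is periodic. A *stationary solution* $Z^\lambda$ solves the polymer recursion for all $t\in\mathbb Z$, and its ratios at each time have law (3.1), independently of later weights. By Section 4 and Kolmogorov's theorem, for any $\lambda_1<\dots<\lambda_k$ there are such solutions in one environment with joint law $\mathbf P^{\lambda_1,\dots,\lambda_k}$ at every time. We will show that they are the limits in Proposition 3.4.

### 5.1 Direction and stationarity parameter

Define heights $h_\alpha(t,i)$ by three rules:

- $h_\alpha(0,0)=0$.
- $h_\alpha(t,i)-h_\alpha(t,i-1)$ is the indicator that bond $i$ carries $\alpha$.
- A gate changes heights only at its own site.

The increments are periodic, so

$$
h_\alpha(t,i)=\rho_\alpha(i-c_\alpha t)+O(1), \tag{5.1}
$$

which defines $\rho_\alpha$ and $c_\alpha$. In each of $A$ and $B$ the heights sum to $i$. Hence $\sum\rho_\alpha=1$ and $\sum\rho_\alpha c_\alpha=0$ in each family.

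By (5.1), each wire stays within bounded distance of a line of velocity $c_\alpha$. A wire can overtake another wire of its family only if its label is earlier. Velocities are therefore non-increasing along $\prec$ within each family, and $c_-\le0\le c_+$.

Put $g=-\psi''$. Then $g(\theta)=\int s^2e^{-\theta s}\,m(ds)$, where $m(ds)=ds/(1-e^{-s})$ on $(0,\infty)$ at finite temperature, and $m=\sum_{n\ge1}\delta_n$ at zero temperature. So $g$ is positive, decreasing and strictly log-convex. For $p\prec q$,

$$
\partial_\lambda\big[\psi(|\lambda-p|)-\psi(|\lambda-q|)\big]=\int_{p\prec y\prec q}g(|\lambda-y|)\,dy .
$$

Summation by parts in (3.4) gives

$$
\partial_\lambda F_\lambda(1,x)=\int\big(x-\bar c(y)\big)\,\bar\rho(y)\,g(|\lambda-y|)\,dy=\kappa(\lambda)\big(x-\xi(\lambda)\big). \tag{5.2}
$$

Here $y$ runs from the first label to the last, $\kappa>0$ is the total mass of $\bar\rho\, g\,dy$, and

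$$
\bar\rho(y)=\sum_{\alpha\prec y}\epsilon_\alpha\rho_\alpha>0,\qquad
\bar c(y)=\frac1{\bar\rho(y)}\sum_{\alpha\prec y}\epsilon_\alpha\rho_\alpha c_\alpha .
$$

Before $y$ reaches $B$, $\bar c(y)$ is the mean velocity of the $A$-labels preceding $y$. Afterwards it is the mean velocity of the $B$-labels following $y$. It is thus a non-increasing step function going from $c_+$ to $c_-$.

By (5.2), $\xi(\lambda)$ is the mean of $\bar c$ under the probability measure proportional to $\bar\rho\,g\,dy$, so it lies in $(c_-,c_+)$. Its derivative is the covariance of $\bar c(y)$ with

$$
\partial_\lambda\log g(|\lambda-y|)=\operatorname{sgn}(\lambda-y)\,(g'/g)(|\lambda-y|).
$$

This function is strictly increasing along $\prec$, since $g'/g$ is negative and strictly increasing. Hence $\xi'<0$. By (5.2), $\mu\mapsto F_\mu(1,\xi(\lambda))$ is minimal at $\mu=\lambda$.

Finally, $g$ is not integrable at 0. If the endpoints of $\Lambda$ belong to $A\cup B$, the probability measure concentrates at the first or last label as $\lambda$ approaches it. Then $\xi$ tends to $c_+$ or $c_-$ respectively.

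### 5.2 Estimates for stationary solutions

Call an event *likely* if, for some $c>0$, it fails with probability at most $e^{-cN}$ for large $N$, uniformly in $(t,i)$. Fix $\lambda\in\Lambda$ and $\eta>0$. We claim it is likely that

$$
\left|\log\frac{Z^\lambda_t(i)}{Z^\lambda_{t-N}(j)}-F_\lambda(N,i-j)\right|\le\eta N\quad\text{for all }j\text{ with }|i-j|\le N. \tag{5.3}
$$

Start at time $t-N$ and perform, in time order, only the gates in the triangle

$$
\{(\tau,l):\ t-N<\tau\le t-|l-i|\}. \tag{5.4}
$$

A gate at $l$ reads heights and partition sums only at $l-1,l,l+1$. These gates therefore act exactly as they do in the full network. They produce a front containing both $Z^\lambda_{t-N}(i-N)$ and $Z^\lambda_t(i)$.

By Proposition 3.1, the logarithm of the quotient of these two values is a sum of $N$ independent terms. The terms come from a finite list of laws with some finite exponential moments. By (5.1), the mean of the sum is $F_\lambda(N,N)+O(1)$. The same argument applies along the front at time $t-N$, between sites $i-N$ and $j$. Chernoff's bound and a union bound give (5.3).

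Next use the decomposition

$$
Z^\lambda_t(i)=\bigoplus_{|i-j|\le N}Z^\lambda_{t-N}(j)\,Z(t-N,j;t,i). \tag{5.5}
$$

Keeping one term shows that, for every $\mu\in\Lambda$, it is likely that

$$
\log Z(t-N,j;t,i)\le F_\mu(N,i-j)+\eta N\quad\text{for all }j. \tag{5.6}
$$

This event involves only the environment.

**Lemma 5.1 (Localization).** *For $\delta>0$ there is $c>0$ for which the following is likely: the terms of (5.5) with $|(i-j)/N-\xi(\lambda)|>\delta$ contribute at most $e^{-cN}Z^\lambda_t(i)$.*

*Proof.* Put $x=(i-j)/N$. By (5.3) and (5.6), the relative size of term $j$ is at most

$$
\exp\big(N[F_\mu(1,x)-F_\lambda(1,x)+2\eta]\big).
$$

For $x>\xi(\lambda)+\delta$, fix $\mu<\lambda$ with $\xi(\mu)\le\xi(\lambda)+\delta/2$. By (5.2),

$$
F_\lambda(1,x)-F_\mu(1,x)\ge\frac\delta2\int_\mu^\lambda\kappa>0 .
$$

For $x<\xi(\lambda)-\delta$, use a nearby $\mu>\lambda$ in the same way. Take $\eta$ small and sum over the at most $2N+1$ terms. ∎

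### 5.3 Proof of Proposition 3.3

Section 5.1 proves the statements about $\xi$ and the minimum, and (5.6) gives the upper bound. It remains to prove the lower bound.

We first note that points sufficiently far apart in time are joined by a path whenever their slope lies in a fixed compact subset of $(c_-,c_+)$. To move right, a path waits a bounded time until a wire with the first label occupies the bond on its right. This wire never moves left, and each of its moves is an $a$-gate through which the path can follow it. The path thus advances at speed $c_+$ and stops at its target site. To move left, it follows a wire with the last label.

Fix a small $\sigma>0$ and put $M=\lfloor(1-\sigma)N\rfloor$. By Lemma 5.1 and (5.3), it is likely that some $l$ satisfies

$$
\left|\frac{i-l}M-\xi(\lambda)\right|\le\delta,\qquad \log Z(t-M,l;t,i)\ge F_\lambda(M,i-l)-2\eta N .
$$

If also $|(i-j)/N-\xi(\lambda)|\le\delta$, the slope from $(t-N,j)$ to $(t-M,l)$ is within $2\delta/\sigma$ of $\xi(\lambda)$. When $\delta/\sigma$ is small, these two points are joined by a path.

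Fix one such path for each possible $l$. Its logarithmic weight is a sum of at most $\sigma N+1$ independent terms, from a finite list of laws with exponential moments. It is therefore likely that all these paths have weight at least $e^{-C\sigma N}$, where $C$ depends only on the network. Concatenating paths gives

$$
\log Z(t-N,j;t,i)\ge Nf(\xi(\lambda))-C'(\sigma+\delta+\eta)N ,
$$

with $C'$ independent of $\sigma,\delta,\eta$. Choose $\sigma$ and $\eta$ small, and then $\delta$. ∎

### 5.4 Proof of Proposition 3.4

Fix $(t,i)$ and a starting time $s$, and abbreviate $Z(s,j;t,i)$ to $Z(j,i)$. All moves within one layer go in the same direction, so two paths that exchange order must meet. Exchanging their tails at the first meeting is injective and preserves the product of their weights. At either temperature this gives

$$
Z(j,i)\,Z(j',i-1)\le Z(j,i-1)\,Z(j',i)\qquad(j<j'). \tag{5.7}
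$$

Take $s=s_n$ and put $L_n=Z(j_n,i)/Z(j_n,i-1)$. This ratio is positive and finite for large $n$, by the connectivity shown in Section 5.3. Write $R^\mu=Z^\mu_t(i)/Z^\mu_t(i-1)$ for any stationary solution with parameter $\mu$.

If $\mu>\lambda$, then $\xi(\mu)<\xi(\lambda)$. By Lemma 5.1 and Borel-Cantelli, the starting points $j>j_n$ dominate the decomposition of $Z^\mu_t(i-1)$. Therefore (5.7) gives, almost surely,

$$
Z^\mu_t(i)\ge L_n\bigoplus_{j>j_n}Z^\mu_{s_n}(j)Z(j,i-1)=(1-o(1))\,L_n\,Z_t^\mu(i-1).
$$

For $\mu'<\lambda$, the points $j<j_n$ dominate $Z^{\mu'}_t(i)$, and (5.7) gives the opposite bound. Hence

$$
R^{\mu'}\le\liminf L_n\le\limsup L_n\le R^\mu\qquad(\mu'<\lambda<\mu). \tag{5.8}
$$

The law of $R^\mu$ is continuous in $\mu$. So $\limsup L_n$ is stochastically at most $R^\lambda$, and $\liminf L_n$ is stochastically at least $R^\lambda$. It follows that $L_n$ converges almost surely to a variable $L(\lambda)$ with the law of $R^\lambda$.

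Construct $L(\mu')$ and $L(\mu)$ in the same way. Applying (5.8) to their sequences shows that $R^\lambda\in[L(\mu'),L(\mu)]$. Applying it with stationary solutions at intermediate parameters shows that $L(\lambda)$ lies in this interval too. Since

$$
\mathbb E\log L(\mu)-\mathbb E\log L(\mu')\longrightarrow0\qquad(\mu\downarrow\lambda,\ \mu'\uparrow\lambda),
$$

we obtain $L(\lambda)=R^\lambda$ almost surely, for every stationary solution and every admissible sequence.

Ratios at different times are continuous functions of finitely many weights and earlier spatial ratios, so they converge as well. Applying this identification to each component of the jointly stationary solution gives the asserted joint law. ∎

## 6. Relation to other models

### 6.1 The square lattice

Take $\Lambda=(0,\gamma)$, $A=\{0,-\beta\}$ and $B=\{\gamma\}$. At time $t$, let $a_i=-\beta$ if $i\equiv t \pmod 2$, and $a_i=0$ otherwise. Layer $t$ consists of $a$-gates at the sites $i\equiv t \pmod 2$. Their weights have law $\nu(0,-\beta,\gamma)$, which is the law of $(W,1\oplus W)$.

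In the coordinates $i=x_1$, $t=x_1+2x_2$, this is the model (2.2). The labels $0,-\beta,\gamma$ have densities $\tfrac12,\tfrac12,1$ and velocities $1,-1,0$. Thus (3.4) becomes (3.5), and every interior direction is covered.

The vertices of each front lie on a down-right path, and its bonds carry alternately the ratios $U$ and $U/V$. The law (3.1) is therefore a marginal of (2.3). Propositions 3.3 and 3.4 give the free energies and the conjectured limits of [1].

*Proof of Corollary 3.5.* A horizontal segment of $\mathbb Z^2$ is the left side of a triangle (5.4), and its bonds carry $(-\beta,\gamma)$. The first claim follows from Propositions 3.2 and 3.4.

Just before the gate producing $Z_x$, the bond on its left carries $(0,\gamma)$. By (3.3), the ratios $R^\lambda=Z^\lambda_{x-e_2}/Z^\lambda_{x-e_1}$ are jointly distributed as $D(0,\lambda)/D(\lambda,\gamma)$. They are independent of $W_x$, so by Lemma A.1(i) we may realize $W_x$ as $D(-\beta,0)/D(0,\gamma)$ with the same $D$. Now

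$$
U_x^\lambda=W_x\oplus(1\oplus W_x)R^\lambda,\qquad V_x^\lambda=U_x^\lambda/R^\lambda,
$$

and Lemma A.1(ii) gives (3.6). ∎

The same network with $\Lambda=(0,\infty)$, $A=\{0,-\alpha\}$ and $B=\{-\alpha-\beta\}$ gives the Beta polymer.

### 6.2 The triangular lattice

Take $A=\{a\prec a'\}$ and $B=\{b\prec b'\}$, with bonds carrying $(a,b)$ and $(a',b')$ alternately. At step $n$, perform an $a$-gate and then a $b$-gate at each site $i\equiv n\pmod2$. By Lemma A.1(i), the two gates at a site can be realized with the same $D$. With $i=x_1-x_2$ and $n=x_1+x_2$, their composition is

$$
Z_x=\frac{D(a,a')\,Z_{x-e_1}\oplus D(b,b')\,Z_{x-e_2}\oplus D(a',b)\,Z_{x-e_1-e_2}}{D(a,b')} .
$$

For $(a,a',b,b')=(0,-\beta,-\beta-\beta',\gamma)$ this reads

$$
Z_x=W_xZ_{x-e_1}\oplus(1\oplus W_x\oplus W'_x)Z_{x-e_2}\oplus W'_xZ_{x-e_1-e_2},\qquad (W,W')\sim\frac{(G_\beta,G_{\beta'})}{G_\gamma}.
$$

The limit $\beta'\to0$ recovers (2.2). The stationary ratios are $U\sim G_{\beta+\lambda}/G_{\gamma-\lambda}$ and $V\sim1\oplus G_{\beta+\beta'}/G_\lambda$. In direction $(d_1,d_2)\in(0,\infty)^2$, the logarithm of the point to point partition sum grows at rate

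$$
\min_{0<\lambda<\gamma}\Big\{d_1[\psi(\beta+\lambda)-\psi(\gamma-\lambda)]+d_2[\psi(\beta+\beta'+\lambda)-\psi(\lambda)]\Big\}.
$$

### 6.3 Any number of families

Choose any admissible $A,B$ with at least three labels in total. Choose rational $\rho_\alpha>0$ and $c_\alpha$ such that, in each family, $\sum\rho_\alpha=1$, $\sum\rho_\alpha c_\alpha=0$, and the velocities strictly decrease along $\prec$. For each label draw the lines

$$
\rho_\alpha(x-c_\alpha t)+\theta_\alpha\in\mathbb Z .
$$

For generic offsets $\theta_\alpha$, no three lines of one family meet, and no crossing within $A$ is simultaneous with a crossing within $B$.

Number the $A$-lines from left to right, and declare a crossing of the lines of ranks $i$ and $i+1$ to be an $a$-gate at $i$. It is allowed because the faster line arrives from the left. Define $b$-gates in the same way from the $B$-lines.

By rationality the crossing times form a discrete periodic set, and each gives one layer. We obtain a periodic network with the prescribed densities and, up to a common factor, the prescribed velocities. Its weights depend on $|A|+|B|-1$ continuous parameters, the differences of the labels.

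## 7. Conclusion

The stationary measures of the IB and BG polymers extend to every network of Definition 3.2. The larger class also explains their joint law. Passing to dual weights turns a network polymer into another network polymer, which allows stationarity parameters to be added one at a time.

We have not studied fluctuations, and we do not claim that these are the only planar polymers with stationary product measures. When all labels lie on one side of $\Lambda$, as for the Beta polymer, our joint description covers the directions in $\xi(\Lambda)$, which form only part of the cone. It would be interesting to know whether the Bethe ansatz solution of [5] extends to general networks.

## Appendix A. Proof of the properties of the local map

The *shape* of a finite set $S\subset\mathbb R$ is the collection of ratios of the lengths $D(p,q)$, for distinct $p,q\in S$. We regard $S$ as a subset of the circle $\mathbb R\cup\{\infty\}$.

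**Lemma A.1.**

*(i) Let $p,r\in S$ be distinct. The parts of $S$ lying on the two closed arcs with endpoints $p,r$ have independent shapes.*

*(ii) If $p,q,r,s$ occur in this order around the circle, in either direction, then Ptolemy's relation holds:*

$$
D(p,r)D(q,s)=D(p,q)D(r,s)\oplus D(q,r)D(p,s).
$$

*Proof.* For (i), suppose $p<r$. The shape of $S\cap[p,r]$ depends only on the ratios of the gap variables inside $[p,r]$. The other shape depends only on $D(p,r)$ and the gap variables outside $[p,r]$. Independence follows from (2.1).

The identity in (ii) is unchanged by cyclic shifts and by reversal, so assume $p<q<r<s$. If the three consecutive lengths are $x,y,z$, it reads

$$
(x\oplus y)(y\oplus z)=xz\oplus y(x\oplus y\oplus z),
$$

which follows from distributivity. ∎

*Proof of Lemma 4.1.* Substitution shows that the inverse of (4.1) is

$$
R=R^\circ R^*,\qquad Q=R^\circ Q^*\oplus Q^\circ,\qquad u=Q^\circ R^*/Q,\qquad v=Q^*/Q. \tag{A.1}
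$$

For (i), the points $\lambda,p,q,r$ are in cyclic order. By Lemma A.1(i) with endpoints $p,r$, the independent inputs can be realized as

$$
(R,Q)=\frac{(D(\lambda,p),\,D(p,r))}{D(\lambda,r)},\qquad (u,v)=\frac{(D(p,q),\,D(q,r))}{D(p,r)} .
$$

Ptolemy's relation gives $R^*=D(\lambda,q)/D(\lambda,r)$, and hence

$$
(R^*,Q^*)=\frac{(D(\lambda,q),\,D(q,r))}{D(\lambda,r)},\qquad (R^\circ,Q^\circ)=\frac{(D(\lambda,p),\,D(p,q))}{D(\lambda,q)} .
$$

These pairs have the required laws. They are independent by Lemma A.1(i) with endpoints $\lambda,q$.

For (ii), we have $z=(u\oplus vR)z_0\oplus vQy=R^*z_0\oplus Q^*y$. By (A.1),

$$
R^\circ z\oplus Q^\circ y=R^\circ R^*z_0\oplus(R^\circ Q^*\oplus Q^\circ)y=z_1 .
$$

For (iii), we have $z_1=R^*R^\circ z_0\oplus R^*Q^\circ y_0\oplus Q^*y_1$. By (A.1), the three coefficients are $R$, $Qu$ and $Qv$. ∎
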